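\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Maximal divisorial sets via a rank computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Fernex, Ein and Ishii which
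expresses the codimension of a maximal divisorial set, in the arc space of
an arbitrary complex variety, by the Mather discrepancy. The dimension of
each truncation of the set is the rank of a logarithmic Jacobian matrix
evaluated on a jet, and the formula is read off from the elementary divisors
of this matrix. We also recover their theorem that finitely many values
determine a divisorial valuation.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an irreducible complex variety $X$, with arbitrary singularities, and
write $n\ge1$ for its dimension. Any divisorial valuation over $X$ can be
written as $v=q\val_E$, where $q=q(v)$ is a positive integer and $E$ is a
smooth prime divisor on a resolution $f\colon Y\to X$ which dominates the
Nash blowup. The arcs on $Y$ meeting $E$ to order exactly $q$ form a set
$\Cont^q(E)$, and
$$
W(v):=\ov{f_\infty(\Cont^q(E))}\subset X_\infty
$$
is the \emph{maximal divisorial set} of $v$.

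For smooth $X$, Ein, Lazarsfeld and Musta\c{t}\u{a} \cite{ELM} identified the
codimension of $W(v)$ with the log discrepancy of $v$. De Fernex, Ein and
Ishii removed the smoothness assumption by introducing the Mather discrepancy
$\wh k_v(X)$ \cite[Theorems~0.1 and~3.8]{dFEI}. Our aim is to give a simpler
proof of their theorem. The terms in the statement are recalled in
Sections~\ref{s:mather}--\ref{s:codim}.

\begin{thm}\label{thm:main}
The set $W(v)$ is a quasi-cylinder, and indeed the closure of a cylinder. Its
codimension is
$$
\codim\big(W(v),X_\infty\big)=\wh k_v(X)+q(v).
$$
\end{thm}

The proof in \cite{dFEI} rests on two lemmas of Denef and Loeser
\cite[Lemmas~3.4 and~4.1]{DL}. One describes the fibers of the maps of jet
schemes $f_m\colon Y_m\to X_m$, and is the core of the change of variables in
motivic integration. The other describes the fibers of truncation on liftable
jets. A second proof is due to de Fernex and Docampo \cite{dFD20}. They
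determine the sheaf of differentials of $X_\infty$, show that the codimension
equals the embedding dimension of a local ring of $X_\infty$, and establish a
birational transformation rule for embedding dimensions. The embedding
dimension of the completed local ring was found by Mourtada and Reguera
\cite{MR}; for later work in this direction see \cite{dFM,DMO}.

The proof below needs neither the fibers of $f_m$ nor the local rings and
differentials of $X_\infty$. The $m$-jets of $W(v)$ are, up to closure, the
image of a smooth variety of jets on $Y$. In characteristic zero the dimension
of an image is the generic rank of a differential. This rank can be computed
after embedding $X$ in an affine space, so the singularities of $X$ and of
$X_m$ play no part. It turns out to be the rank of the logarithmic Jacobian
matrix of $f$, evaluated on a jet. If $a_1,\dots,a_n$ are the orders of the
elementary divisors of that matrix along $E$, we obtain
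$$
\dim\ov{\psi_m(W(v))}=\sum_{i=1}^n\max\{m+1-qa_i,\,0\}
\qquad\text{for every } m\ge0,
$$
where $\psi_m\colon X_\infty\to X_m$ is truncation (Theorem~\ref{thm:dim}).
Since $\sum qa_i=\wh k_v(X)+q$, the codimension formula is the case of large
$m$.

The cylinder in Theorem~\ref{thm:main} is defined by prescribing the orders of
finitely many functions. The same functions give the finiteness theorem of
\cite[Theorems~0.2 and~4.2]{dFEI}.

\begin{thm}\label{thm:finite}
If $X=\Spec A$, one can find nonzero $g_0,\dots,g_r\in A$, with values
$v_i:=v(g_i)>0$, such that $W(v)=\ov{\bigcap_i\Cont^{v_i}(g_i)}$ and
$$
v(h)=\min\{v'(h)\mid \text{$v'$ divisorial, $v'(g_i)=v_i$ for all $i$}\}
$$
for each nonzero $h\in A$.
\end{thm}

Several ingredients come from earlier work. Diagonalizing a Jacobian matrix
along an arc is a standard device, and tangent spaces and tangent maps of jet
and arc spaces are computed from such matrices in \cite{EM2,dFD14,dFD20,dFM}.
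These computations are the closest to ours. The logarithmic Jacobian matrix
and its ideals of minors are familiar from the Hsiang--Pati problem
\cite{BBGM}. The functions $g_i$ are obtained by clearing denominators, an idea
taken from \cite[Lemma~4.1]{dFEI}. There it is applied to fat arcs only, and
thin components are handled by a separate argument; we observe that it applies
to all arcs.

Besides the elementary properties of jet schemes, we use the Smith normal form
and generic smoothness. Kolchin's irreducibility theorem enters only in
Remark~\ref{rmk:codim}, to compare two forms of the definition of codimension.

\section{The Mather discrepancy in local coordinates}\label{s:mather}

We begin by writing the Mather discrepancy in terms of elementary divisors.

The Nash blowup $\nu\colon\wh X\to X$ is the closure in
$\mathbb P_X(\wedge^n\Omega_X)$ of the part lying over the smooth locus
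$X_{\rm reg}$. It carries a tautological invertible quotient $\wh K_X$ of
$\nu^*{\wedge^n}\Omega_X$. Write $f=\nu\circ\wh f$. The surjection
$f^*{\wedge^n}\Omega_X\to\wh f^*\wh K_X$ is generically an isomorphism, so its
kernel is torsion. Hence the natural map
$f^*{\wedge^n}\Omega_X\to\wedge^n\Omega_Y$ induces a map of line bundles
$\wh f^*\wh K_X\to\wedge^n\Omega_Y$ with the same image.

\begin{defi}[{\cite[Section~1]{dFEI}}]\label{def:mather}
The zero divisor of this map is the \emph{relative Mather canonical divisor}
$\wh K_{Y/X}$. The \emph{Mather discrepancies} of $E$ and of $v$ are
$\wh k_E(X):=\ord_E(\wh K_{Y/X})$ and $\wh k_v(X):=q\,\wh k_E(X)$.
\end{defi}

Choose affine open sets $V=\Spec A\subset X$ and $U=\Spec B\subset f^{-1}(V)$
with $U\cap E\neq\emptyset$. Thus $A\subset B\subset\C(X)$. Taking $U$ small,
we have \'etale coordinates $(y_1,\dots,y_n)\colon U\to\A^n$ such that $y_1$
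generates the ideal of $E\cap U$. Generators $x_1,\dots,x_N$ of the
$\C$-algebra $A$ embed $V$ in $\A^N$. Consider the $N\times n$ matrices over
$B$
$$
J:=\Big(\frac{\partial x_i}{\partial y_j}\Big)
\qquad\text{and}\qquad
L:=J\cdot\operatorname{diag}(y_1,1,\dots,1).
$$
The second is the \emph{logarithmic Jacobian matrix} of $f$ along $E$.

\begin{lem}\label{lem:smith}
After shrinking $U$ around the generic point of $E$, we have
\begin{equation}\label{eq:smith}
L=P\begin{pmatrix}\operatorname{diag}(y_1^{a_1},\dots,y_1^{a_n})\\ 0\end{pmatrix}Q
\end{equation}
with $P\in\GL_N(B)$, $Q\in\GL_n(B)$, and integers $a_i\ge0$ whose sum is
$\wh k_E(X)+1$.
\end{lem}

\begin{proof}
The forms $dx_{i_1}\wedge\dots\wedge dx_{i_n}$ generate $\wedge^n\Omega_V$, so
the $n\times n$ minors of $J$ generate the ideal of $\wh K_{Y/X}$ on $U$. The
$n\times n$ minors of $L$ are $y_1$ times those of $J$. In the discrete
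valuation ring $\cO_{Y,E}$, whose uniformizer is $y_1$, they therefore generate
the ideal of order $\wh k_E(X)+1$. The Smith normal form over this ring gives
\eqref{eq:smith}, and comparing ideals of minors gives the value of
$\sum a_i$. Now shrink $U$ so that the entries of $P^{\pm1}$ and $Q^{\pm1}$
are regular.
\end{proof}

We keep this chart and this notation for the rest of the paper.

\section{Maximal divisorial sets as closures of cylinders}\label{s:cyl}

This section contains the proof of the first assertion of
Theorem~\ref{thm:main}.

A point $\gamma\in V_\infty$ with residue field $K$ is viewed as a
homomorphism $\gamma\colon A\to K[[t]]$, and we put
$\ord_\gamma(g):=\ord_t\gamma(g)$. The arcs with $\ord_\gamma(g)=p$ form the
\emph{contact locus} $\Cont^p(g)\subset V_\infty$. Similar notation is used on
$U$, and for jets. A \emph{cylinder} in $X_\infty$ is the inverse image of a
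constructible subset of some $X_m$.

Recall that forming jet schemes preserves open and closed embeddings and
commutes with \'etale base change \cite[Sections~2 and~3]{EM1}. In particular,
\begin{equation}\label{eq:etale}
U_m=U\times_{\A^n}(\A^n)_m\cong U\times\A^{mn}
\qquad(0\le m\le\infty).
\end{equation}
Here $\gamma$ corresponds to its center $\gamma(0)\in U$ together with the
coefficients of positive degree of $\gamma(y_1),\dots,\gamma(y_n)$.

\begin{lem}\label{lem:generic}
The set $W(v)$ is irreducible. Its generic point $\alpha$ lies in
$f_\infty(\Cont^q(E)\cap U_\infty)$ and satisfies $\ord_\alpha=v$ on
$A\setminus\{0\}$. In particular $\alpha\notin(\Sing X)_\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:etale}, the set $\Cont^q(E)\cap U_\infty$ is the product of
$E\cap U$, of $\A^1\setminus\{0\}$ and of an infinite-dimensional affine
space. The same description holds near every point of the irreducible variety
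$E$. So $\Cont^q(E)$ is irreducible, and its generic point $\beta$ is centered
at the generic point of $E$. Then $\ord_\beta$ is $0$ on the units of
$\cO_{Y,E}$ and $q$ on $y_1$, that is, $\ord_\beta=v$. Take
$\alpha=f_\infty(\beta)$.
\end{proof}

Choose nonzero generators $b_1,\dots,b_r$ of the $\C$-algebra $B$, with
$b_1=y_1$. Since $B$ lies in the fraction field of $A$, we can write them over
a common denominator:
\begin{equation}\label{eq:g}
b_i=g_i/g_0,\qquad g_0,\dots,g_r\in A\setminus\{0\}.
\end{equation}
Put $v_i:=v(g_i)$.

\begin{prop}\label{prop:cyl}
The set $W(v)$ is the closure in $X_\infty$ of the cylinder
$$
C:=\bigcap_{i=0}^r\Cont^{v_i}(g_i).
$$
\end{prop}

\begin{proof}
Lemma~\ref{lem:generic} gives $\alpha\in C$, so $W(v)\subset\ov C$.
Conversely, let $\gamma\colon A\to K[[t]]$ be in $C$. As $\gamma(g_0)\ne0$, it
extends to a homomorphism $A[1/g_0]\to K((t))$. The extension sends $b_i$ to a
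series of order $v_i-v_0=v(b_i)\ge0$. It therefore maps $B$ into $K[[t]]$, and
it sends $y_1=b_1$ to a series of order $q$. Thus $\gamma$ lifts to
$\Cont^q(E)$, and $C\subset W(v)$.
\end{proof}

\section{The codimension formula}\label{s:codim}

We first recall how codimension is measured in $X_\infty$, and then carry out
the rank computation.

\begin{defi}\label{def:codim}
An irreducible closed set $W\subset X_\infty$, not contained in
$(\Sing X)_\infty$, is a \emph{quasi-cylinder} if it agrees outside
$(\Sing X)_\infty$ with the closure of a cylinder $C'$. Its
\emph{codimension} is
$$
\codim(W,X_\infty):=\lim_{m\to\infty}\Big((m+1)n-\dim\ov{\psi_m(W)}\Big).
$$
\end{defi}

For $W=W(v)$, the existence of the limit will be part of what we prove.

\begin{rmk}\label{rmk:codim}
This form of the definition is the one in \cite{dFD20}. In \cite{dFEI} one
takes the open set $G\subset X_\infty\setminus(\Sing X)_\infty$ of arcs along
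which the Jacobian ideal of $X$ has order at most $e$, with $e$ so large that
$G$ meets $W$. One then takes the codimension of $\psi_m(C')\cap\psi_m(G)$ in
$\psi_m(G)$ for $m\gg e$.

The two numbers agree for every $m\ge e$. Indeed, membership in $G$ depends
only on the $m$-jet, so $\psi_m(C')\cap\psi_m(G)=\psi_m(C'\cap G)$. The set
$C'\cap G$ is dense in $\ov{C'}\cap G=W\cap G$, hence in $W$, so its image has
closure $\ov{\psi_m(W)}$. On the other hand, the arc space of an irreducible
complex variety is irreducible \cite[Chapter~IV, Proposition~10]{Kol}. So both
$G$ and $(X_{\rm reg})_\infty$ are dense in $X_\infty$, and
$\ov{\psi_m(G)}=\ov{(X_{\rm reg})_m}$ is irreducible of dimension $(m+1)n$.
\end{rmk}

We use generic smoothness \cite[III, 10.4 and 10.5]{Har} in the following
form. If $Z$ is a smooth irreducible complex variety and $\phi$ is a morphism
from $Z$ to an affine space, then $\dim\ov{\phi(Z)}$ is the rank of $d\phi$ at
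a general closed point of $Z$.

\begin{thm}\label{thm:dim}
With $a_1,\dots,a_n$ as in Lemma~\ref{lem:smith}, we have, for every $m\ge0$,
$$
\dim\ov{\psi_m(W(v))}=\sum_{i=1}^n\max\{m+1-qa_i,\,0\}.
$$
\end{thm}

\begin{proof}
Let $R=\C[t]/(t^{m+1})$, and identify $(\A^n)_m$ and $(\A^N)_m$ with the
complex vector spaces $R^n$ and $R^N$. Let $Z\subset U_m$ be the truncation of
the irreducible set $\Cont^q(E)\cap U_\infty$. By \eqref{eq:etale}, $Z$ is the
inverse image of $t^qR^\times\times R^{n-1}$ under the \'etale map
$U_m\to R^n$. Since $t^qR^\times\times R^{n-1}$ is open in the linear subspace
$t^qR\oplus R^{n-1}$, the set $Z$ is a smooth irreducible variety. By
Lemma~\ref{lem:generic},
$$
\psi_m(\alpha)\in f_m(Z)\subset\psi_m(W(v)).
$$
So $f_m(Z)$ is dense in $\psi_m(W(v))$, and the dimension we want is the
generic rank of the differential of
$$
f_m\colon Z\longrightarrow V_m\subset R^N.
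$$

Let $\gamma\colon B\to R$ be any closed point of $Z$. A tangent vector to
$U_m$ at $\gamma$ is a homomorphism $B\to R[\epsilon]/(\epsilon^2)$ lifting
$\gamma$. As the $y_j$ are \'etale coordinates, these lifts are exactly the
maps
$$
b\longmapsto\gamma(b)+\epsilon\sum_{j=1}^n
\gamma\Big(\frac{\partial b}{\partial y_j}\Big)\xi_j,
\qquad \xi=(\xi_1,\dots,\xi_n)\in R^n.
$$
Taking $b=x_i$ shows that $df_m(\xi)=\gamma(J)\xi$. Taking $b=y_j$ shows that
$\xi$ is tangent to $Z$ if and only if $\xi_1$ lies in $t^qR=\gamma(y_1)R$.
Hence
$$
df_m(T_\gamma Z)=\gamma(J)\big(\gamma(y_1)R\oplus R^{n-1}\big)
=\gamma(L)R^n\cong\bigoplus_{i=1}^n t^{qa_i}R,
$$
where the isomorphism comes from applying $\gamma$ to \eqref{eq:smith}.
Finally, $\dim_\C t^kR=\max\{m+1-k,0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:generic} and Proposition~\ref{prop:cyl}, the set $W(v)$ is
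irreducible, is not contained in $(\Sing X)_\infty$, and is the closure of a
cylinder. For $m+1\ge q\max_i a_i$, Theorem~\ref{thm:dim} and
Lemma~\ref{lem:smith} give
\[
(m+1)n-\dim\ov{\psi_m(W(v))}=q\sum_{i=1}^na_i
=q\big(\wh k_E(X)+1\big)=\wh k_v(X)+q(v).\qedhere
\]
\end{proof}

\begin{rmk}
For arbitrary $m$, the left side of the last display equals
$\sum_i\min\{m+1,qa_i\}$. It thus attains its limit exactly when
$m+1\ge q\max_ia_i$.
\end{rmk}

\begin{eg}
Let $X$ be the cone $x_1x_3=x_2^2$, and let $E$ be the exceptional curve of the
blowup of the vertex. In a chart, $f=(y_1,\,y_1y_2,\,y_1y_2^2)$ and
$$
L=y_1\begin{pmatrix}1&0\\ y_2&1\\ y_2^2&2y_2\end{pmatrix}.
$$
So $a_1=a_2=1$, and $W(q\val_E)$ has codimension $2q$. Here $\wh k_E(X)=1$,
whereas the usual discrepancy of $E$ is $0$.
\end{eg}

\section{Recovering a valuation from finitely many values}\label{s:finite}

It remains to see that the values of the functions in \eqref{eq:g} determine
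$v$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take $V=X$. Since $\dim\ov{f(E)}<n$, some nonzero element of $A$ vanishes on
$f(E)$. Multiplying all the $g_i$ by it preserves \eqref{eq:g} and makes every
$v_i$ positive. The description of $W(v)$ is then
Proposition~\ref{prop:cyl}.

Let $v'$ be a divisorial valuation with $v'(g_i)=v_i$ for all $i$. Then
$v'(b_i)=v(b_i)\ge0$, so $v'$ is nonnegative on $B$ and $v'(y_1)=q$. Given a
nonzero $h\in A$, write $h=y_1^kb$ with $b\in B\setminus y_1B$. Since $y_1B$ is
the ideal of $E\cap U$, we have $v(b)=0$, and so
$$
v'(h)\ge qk=v(h).
$$
The minimum is attained at $v'=v$.
\end{proof}

\begin{rmk}
In \cite[Theorem~4.2]{dFEI} the closure is taken over the \emph{fat} arcs of
$\bigcap_i\Cont^{v_i}(g_i)$, namely those which lie in no proper closed
subvariety of $X$. This yields the same set, because the generic point
$\alpha$ of $W(v)$ is such an arc by Lemma~\ref{lem:generic}.
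\end{rmk}

\begin{thebibliography}{BBGM}

\bibitem[BBGM]{BBGM}
A.~Belotto da Silva, E.~Bierstone, V.~Grandjean and P.~D.~Milman,
\emph{Resolution of singularities of the cotangent sheaf of a singular
variety}, Adv. Math. \textbf{307} (2017), 780--832.

\bibitem[dFD14]{dFD14}
T.~de Fernex and R.~Docampo,
\emph{Jacobian discrepancies and rational singularities},
J. Eur. Math. Soc. \textbf{16} (2014), 165--199.

\bibitem[dFD20]{dFD20}
T.~de Fernex and R.~Docampo,
\emph{Differentials on the arc space},
Duke Math. J. \textbf{169} (2020), 353--396.

\bibitem[dFEI]{dFEI}
T.~de Fernex, L.~Ein and S.~Ishii,
\emph{Divisorial valuations via arcs},
Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 425--448;
arXiv:math/0701867.

\bibitem[dFM]{dFM}
T.~de Fernex and Z.~Mere,
\emph{Relative Mather discrepancy on arc spaces}, arXiv:2508.12420.

\bibitem[DL]{DL}
J.~Denef and F.~Loeser,
\emph{Germs of arcs on singular algebraic varieties and motivic integration},
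Invent. Math. \textbf{135} (1999), 201--232.

\bibitem[DMO]{DMO}
R.~Docampo, L.~E.~Miller and C.~E.~Overton-Walker,
\emph{Derived jet and arc spaces}, arXiv:2604.08429.

\bibitem[ELM]{ELM}
L.~Ein, R.~Lazarsfeld and M.~Musta\c{t}\u{a},
\emph{Contact loci in arc spaces},
Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem[EM1]{EM1}
L.~Ein and M.~Musta\c{t}\u{a},
\emph{Jet schemes and singularities}, in: Algebraic Geometry, Seattle 2005,
Proc. Sympos. Pure Math. \textbf{80}, Part~2, Amer. Math. Soc., 2009,
505--546.

\bibitem[EM2]{EM2}
L.~Ein and M.~Musta\c{t}\u{a},
\emph{Generically finite morphisms and formal neighborhoods of arcs},
Geom. Dedicata \textbf{139} (2009), 331--335.

\bibitem[Har]{Har}
R.~Hartshorne, \emph{Algebraic Geometry},
Graduate Texts in Mathematics \textbf{52}, Springer, 1977.

\bibitem[Kol]{Kol}
E.~R.~Kolchin, \emph{Differential Algebra and Algebraic Groups},
Academic Press, 1973.

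\bibitem[MR]{MR}
H.~Mourtada and A.~J.~Reguera,
\emph{Mather discrepancy as an embedding dimension in the space of arcs},
Publ. Res. Inst. Math. Sci. \textbf{54} (2018), 105--139.

\end{thebibliography}

\end{document}
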